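# Fix the leaf: a short proof of the main theorem on coarse correlation in extensive-form games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina, Bianchi and Sandholm introduced extensive-form coarse correlated equilibria (EFCCE) and placed them between extensive-form correlated equilibria (EFCE) and normal-form coarse correlated equilibria (NFCCE). They showed that optimal equilibria solve bilinear saddle-point problems and can be computed in polynomial time in two-player games without chance. The hard step, a compact description of the polytope of correlation plans, is quoted from von Stengel and Forges. We give a self-contained proof in which this step takes a few lines: *once the leaf reached is fixed, the correlation plan is an affine function of the pair of strategies.* The observation behind this identity also gives a short proof of the von Stengel–Forges theorem itself.

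## 1. Setting and theorem

**Games and plans.** We consider finite extensive-form games with perfect recall, in which every player has at least one information set. Let $Z$ be the set of leaves, $u_i(z)$ the payoff of player $i$, and $\gamma(z)$ the product of the chance probabilities on the path to $z$. In computational statements all data are rational.

The *sequence* $\sigma_i(h)$ lists the pairs (information set, action) of player $i$ on the path to the node $h$. By perfect recall, all nodes of an information set $I$ of player $i$ have the same sequence $\sigma(I)$. Write $Ia$ for $\sigma(I)$ followed by $(I,a)$. Let $\Sigma_i$ consist of these sequences and the empty sequence $\varnothing$. We write $s\le s'$ if $s$ is a prefix of $s'$. Put
$$Q_i=\Big\{x\in\mathbb R_{\ge0}^{\Sigma_i}: x(\varnothing)=1,\ \sum_a x(Ia)=x(\sigma(I))\text{ for all }I\Big\},\qquad Q_i[r]=\{x\in Q_i:x(r)=1\}.$$

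A *plan* (a reduced pure strategy) is a 0/1 point of $Q_i$. We also view it as a set of sequences, and this set is closed under taking prefixes. Without chance, plans $p_1,\dots,p_n$ reach a node $h$ exactly when $\sigma_i(h)\in p_i$ for all $i$.

We use two standard facts about the sequence form [9].

* **(S1)** Every $x\in Q_i[r]$ is the mean of a random plan containing $r$. To see this, work top-down, choosing $a$ at $I$ with probability $x(Ia)/x(\sigma(I))$ whenever $\sigma(I)$ has been chosen.
* **(S2)** For $\lambda\ge0$, the condition $x\in\lambda Q_i[r]$ is linear in $(\lambda,x)$. It says that $x\ge0$, $x(\varnothing)=x(r)=\lambda$, and $\sum_a x(Ia)=x(\sigma(I))$ for all $I$.

**Correlation plans.** Two sequences of different players are *relevant* if one of them is empty, or if they are $Ia$ and $Jb$ and some root-to-leaf path meets both $I$ and $J$. Let $R\subseteq\Sigma_1\times\dots\times\Sigma_n$ be the set of pairwise relevant tuples. The *correlation plan* of a distribution $\mu$ over profiles of plans is
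$$\xi(s_1,\dots,s_n)=\Pr_\mu[s_i\in p_i\text{ for all }i],\qquad (s_1,\dots,s_n)\in R.$$
These vectors form a polytope $\Xi$. Expected payoffs, and hence social welfare, are linear in $\xi$.

**Equilibria.** We use the definitions by triggers [4, 5]. A mediator draws a profile from $\mu$ and recommends its moves. A deviating player obeys until her *trigger* $k$ fires. From then on she follows a fixed plan $q$ containing the sequence $r_k$ given below.

| concept | trigger $k$ | fires | $r_k$ |
|---|---|---|---|
| NFCCE | start | before play begins | $\varnothing$ |
| EFCCE | $I$ | on reaching $I$ | $\sigma(I)$ |
| EFCE | $Ia$ | on being recommended $a$ at $I$ | $\sigma(I)$ |

The distribution $\mu$ is an equilibrium of a given type if no deviation of that type has positive expected gain when the other players obey. Allowing a random $q$ changes nothing, since it only averages gains.

The following is the main result of Farina, Bianchi and Sandholm [5], who state it in several pieces.

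**Theorem.**

**(a)** *For any number of players, with or without chance,* $\mathrm{EFCE}\subseteq\mathrm{EFCCE}\subseteq\mathrm{NFCCE}$.

**(b)** *In the same generality, each concept has a bilinear form $B$ and a polytope $Y$ with a polynomial-size description such that $\mu$ is an equilibrium if and only if $\max_{w\in Y}B(\xi,w)\le0$. Hence, if some equilibrium has $c^\top\xi\ge\kappa$, then every minimizer of*
$$\min_{\xi\in\Xi,\ c^\top\xi\ge\kappa}\ \max_{w\in Y}B(\xi,w)$$
*is the correlation plan of such an equilibrium.*

**(c)** *In two-player games without chance, an NFCCE, EFCCE or EFCE maximizing any linear function $c^\top\xi$, in particular social welfare, can be computed in polynomial time by one linear program.*

## 2. Previous proofs and what is new

The difficulty lies in (c), which needs a polynomial-size description of $\Xi$. I know of four earlier routes to all or part of it.

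1. The proof in [5] quotes the description of $\Xi$ by von Stengel and Forges [10]. They turn a solution of their equations into a randomized procedure that generates moves from "reference sequences", and verify that it reproduces every relevant entry.
2. Farina and Sandholm [8], building on [7], decompose the solution set of those equations into a chain of "scaled extensions". They deduce that its vertices are integral, and then that it equals $\Xi$.
3. Zhang, Farina, Celli and Sandholm [11] add a mediator with imperfect recall to the game. They represent its strategies by flows in a belief DAG and bound the size of that DAG.
4. For welfare-optimal NFCCE, Celli, Coniglio and Gatti [2] use the ellipsoid method with a separation oracle that enumerates the leaves.

Routes 2 and 3 also cover some games with chance. Those games lie outside (c), and I do not treat them.

**What is new** is the proof of the hard step.

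* Identity (1) makes *every* coordinate of the correlation plan affine once the leaf is fixed. Averaging it gives a polynomial-size description of $\Xi$ (Proposition 2), which I have not seen elsewhere. The argument needs no ordering of the two players' information sets, no induction over pairs of sequences, no auxiliary game and no separation oracle. Sections 3 and 4 are the entire proof of the Theorem.
* Section 5 derives the exact von Stengel–Forges description from the same lemma, looking only at which entries are positive. The Theorem does not need this. It recovers the particular, smaller linear programs of [5], so the short route loses nothing in program size.

**What is borrowed.** The idea of fixing the leaf comes from [2]. For NFCCE the incentive constraints involve only the distribution of the leaf and the two marginal strategies. For EFCCE and EFCE they involve further joint probabilities, and identity (1) is what handles these. The scaled variables follow Balas's description of the convex hull of a union of polytopes [1]. Section 4 condenses the arguments of [5, 6], treating all three concepts at once and proving (a) without correlation plans.

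The only outside results used are linear programming duality, polynomial-time linear programming, and the existence of mixed Nash equilibria.

## 3. The polytope of correlation plans

In this section there are two players and no chance moves. The key observation is that if two plans contain a relevant pair of moves, then at least one of the two moves is actually played.

**Lemma 1.** *Suppose the plans $p,q$ reach the leaf $z$. If $s\in p$ and $t\in q$ are relevant, then $s\le\sigma_1(z)$ or $t\le\sigma_2(z)$.*

*Proof.* This is clear if $s$ or $t$ is empty. Otherwise $s=Ia$ and $t=Jb$, and by symmetry we may assume that some $h\in I$ precedes some $h'\in J$. Then $\sigma_1(h)\le s$ and $\sigma_2(h)\le\sigma_2(h')\le t$. Plans are closed under prefixes, so the play reaches $h$. There $p$ plays $a$, so $s\le\sigma_1(z)$. ∎

Let $\alpha_z$ and $\beta_z$ be the indicator vectors of the sets of prefixes of $\sigma_1(z)$ and $\sigma_2(z)$. If $p,q$ reach $z$, then $p-\alpha_z$ and $q-\beta_z$ indicate the sequences that are planned but not played. Lemma 1 says that $(p(s)-\alpha_z(s))(q(t)-\beta_z(t))=0$ for $(s,t)\in R$. That is,
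$$p(s)q(t)=p(s)\beta_z(t)+\alpha_z(s)q(t)-\alpha_z(s)\beta_z(t).\tag{1}$$

**Proposition 2.** *A vector $\xi\in\mathbb R^R$ lies in $\Xi$ if and only if there are a probability vector $(\lambda_z)_{z\in Z}$ and vectors $x_z\in\lambda_zQ_1[\sigma_1(z)]$ and $y_z\in\lambda_zQ_2[\sigma_2(z)]$ such that*
$$\xi(s,t)=\sum_{z\in Z}\Big(x_z(s)\beta_z(t)+\alpha_z(s)y_z(t)-\lambda_z\alpha_z(s)\beta_z(t)\Big)\quad\text{for all }(s,t)\in R.\tag{2}$$

*Proof.* Given a distribution of $(p,q)$, let $\mathbf 1_z$ indicate that the play ends at $z$, and put
$$\lambda_z=\mathbb E[\mathbf 1_z],\qquad x_z=\mathbb E[\mathbf 1_z\,p],\qquad y_z=\mathbb E[\mathbf 1_z\,q].$$
These lie in the stated sets. Averaging (1) shows that the correlation plan is given by (2).

Conversely, every admissible $(\lambda,x,y)$ arises in this way. Draw $z$ from $\lambda$. Then use (S1) to draw independent plans $p\ni\sigma_1(z)$ and $q\ni\sigma_2(z)$ with means $x_z/\lambda_z$ and $y_z/\lambda_z$. These plans reach $z$, so the three expectations above are the given $\lambda_z,x_z,y_z$. ∎

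By (S2), this describes $\Xi$ by a linear system of polynomial size. The proof also shows how to implement any correlation plan: draw the outcome first, and then complete the two players' plans independently.

## 4. Proof of the Theorem

**(a)** Fix a player, her continuation plan $q$, the recommended profile, and a move at every chance node. Let $g_k$ be the change in her payoff caused by deviating with trigger $k$. It is zero if $k$ does not fire.

If obedient play reaches $I$, exactly one of the triggers $Ia$ fires, and it has the same effect as the trigger $I$. Otherwise none of these triggers fires.

If the player ever moves, exactly one trigger $I$ with $\sigma(I)=\varnothing$ fires, namely at her first move. It has the same effect as deviating from the start. If she never moves, no deviation has any effect. Therefore
$$g_I=\sum_a g_{Ia},\qquad g_{\rm start}=\sum_{I:\ \sigma(I)=\varnothing}g_I .$$
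Taking expectations gives both inclusions.

**(b)** Let $Z_I$ be the set of leaves below $I$, and $Z_{Ia}$ the set of leaves below action $a$ at $I$. For a trigger $k$ of player $i$, define
$$(\tau_k,D_k,O_k)=\begin{cases}(\varnothing,\ Z,\ Z)&k=\text{start},\\ (\sigma(I),\ Z_I,\ Z_I)&k=I,\\ (Ia,\ Z_I,\ Z_{Ia})&k=Ia.\end{cases}$$

The trigger fires exactly when obedient play would end in $O_k$. It fires and the deviating play ends at $z$ exactly when $z\in D_k$, chance and the other players play towards $z$, $\tau_k\in p_i$, and $\sigma_i(z)\in q$. So the expected gain is
$$\sum_{z\in D_k}\gamma(z)u_i(z)\,\xi(\tau_k,\sigma_{-i}(z))\,q(\sigma_i(z))\;-\;\sum_{z\in O_k}\gamma(z)u_i(z)\,\xi(\sigma_i(z),\sigma_{-i}(z)).$$
Here $\sigma_{-i}(z)$ lists the other players' sequences. Each tuple lies in $R$, because all the information sets involved meet the path to $z$.

Write this gain as $\xi^\top A_kq-b_k^\top\xi$, and let $P_k=Q_i[r_k]$. By (S1), $\mu$ is an equilibrium if and only if
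$$\max_{y\in P_k}\ \xi^\top A_ky\le b_k^\top\xi\tag{3}$$
for every trigger $k$ of every player in the chosen concept.

Let $Y$ consist of the vectors $w=(\theta_k,y_k)_k$ in which $\theta$ is a probability vector and $y_k\in\theta_kP_k$. By (S2), it has a linear description of polynomial size. Put
$$B(\xi,w)=\sum_k\big(\xi^\top A_ky_k-\theta_k\,b_k^\top\xi\big).$$
As $w$ ranges over $Y$, this ranges over all convex combinations of expected gains. Its maximum is therefore the largest expected gain, which proves (b).

**(c)** Write the nonempty polytope $P_k$ as $\{y\ge0:E_ky=e_k\}$. By duality, (3) holds if and only if some vector $v_k$ satisfies
$$E_k^\top v_k\ge A_k^\top\xi,\qquad e_k^\top v_k\le b_k^\top\xi.\tag{4}$$

Maximize $c^\top\xi$ subject to (4) for all $k$ and to the system of Proposition 2. This linear program has polynomial size, and its feasible $\xi$ are exactly the correlation plans of equilibria.

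The objective is bounded because $\Xi$ is. The program is feasible because a mixed Nash equilibrium is an equilibrium of all three types: under a product distribution, a trigger deviation is just another mixed strategy.

So an optimal solution can be found in polynomial time, and the proof of Proposition 2 turns it into a mediator. ∎

Condition (4) is valid in every game. Hence the equilibrium payoff vectors of each type form a polytope, being a linear image of the polyhedron defined by $\xi\in\Xi$ and (4). By (a), these three polytopes are nested and the three optimal welfares are ordered, as stated in [5].

## 5. Removing the auxiliary variables

Again take two players and no chance. The relevance of $Ia$ to a sequence does not depend on $a$. By perfect recall, relevance also survives replacing either sequence by a prefix.

Let $K$ be the cone of nonnegative $\xi\in\mathbb R^R$ that satisfy
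$$\sum_a\xi(Ia,t)=\xi(\sigma(I),t),\qquad \sum_b\xi(s,Jb)=\xi(s,\sigma(J))\tag{5}$$
whenever the pairs on the left of the equation are relevant. Every $\xi\in K$ is *monotone*: shortening either argument cannot decrease it. The correlation plan $\chi_{p,q}(s,t)=p(s)q(t)$ of a pair of plans lies in $K$.

**Proposition 3** (von Stengel and Forges [10]). $\ \Xi=\{\xi\in K:\xi(\varnothing,\varnothing)=1\}$.

*Proof.* The inclusion $\subseteq$ follows by convexity. For the converse, take a nonzero $\xi\in K$. We find plans $p,q$ such that $\xi$ is positive on the support of $\chi_{p,q}$.

*Choose the leaf.* Give each node $h$ the weight $\xi(\sigma_1(h),\sigma_2(h))$. The root has positive weight by monotonicity. By (5), the weight of an internal node is the sum of the weights of its children. So some leaf $z$ has positive weight.

*Complete the plans separately.* Call $t\in\Sigma_2$ *good* if $\xi(s,t)>0$ for every $s\le\sigma_1(z)$ relevant to $t$. By monotonicity, all prefixes of $\sigma_2(z)$ are good.

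If $\sigma(J)$ is good, then so is some $Jb$. Indeed, let $s$ be the longest prefix of $\sigma_1(z)$ relevant to the sequences $Jb$. Then $\xi(s,\sigma(J))>0$, so (5) gives $\xi(s,Jb)>0$ for some $b$. Monotonicity covers the shorter prefixes.

Working top-down, we therefore obtain a plan $q\ni\sigma_2(z)$ that consists of good sequences. Construct $p\ni\sigma_1(z)$ symmetrically. These plans reach $z$. By Lemma 1, in any relevant pair $(s,t)\in p\times q$, one member is a prefix of its player's sequence at $z$. The other member is good, so $\xi(s,t)>0$.

*Subtract and repeat.* Subtract from $\xi$ the largest multiple of $\chi_{p,q}$ that leaves it nonnegative. The remainder lies in $K$ and has smaller support. After at most $|R|$ rounds, $\xi$ is written as a nonnegative combination of vectors $\chi_{p,q}$. The coefficients sum to $\xi(\varnothing,\varnothing)$. ∎

The longest relevant prefix plays the role of the reference sequence in [10]. The last step is the usual greedy proof of the Birkhoff–von Neumann theorem.

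Using Proposition 3 in place of Proposition 2 gives the linear programs of [5], up to notation and a redundant slack variable. The subtractions create no new denominators. So the proof also converts an optimal $\xi$, in polynomial time, into an explicit distribution on at most $|R|$ pairs of plans.

## 6. Sharpness

For completeness we check the two accompanying claims of [5].

**Both inclusions can be strict in one game.** Player 2, whose payoff is always 0, secretly picks 1 or 2. Player 1 names 1, 2 or 3 and earns 1 for a match. She then chooses whether to burn $1/2$. Let the mediator make player 2's pick uniform, so that player 1 can earn at most $1/2$ without advice.

* Recommending the match and then burning pays her $1/2$, so it is an NFCCE. It is not an EFCCE, since she gains by leaving just before the burning decision.
* Now recommend the match or the number 3 according to an independent fair coin, and never recommend burning. This also pays $1/2$ and is an EFCCE. It is not an EFCE, since she gains by naming 1 when told 3.

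**The hypotheses of (c) cannot simply be dropped, unless P = NP.** This is the reduction of [10] used in [5]; see [3] for membership in NP. Take a CNF formula with $m$ nonempty clauses. Chance picks a clause uniformly. Player 1 sees it and picks one of its literals. Player 2 sees only the variable and assigns it a value. Both get 1 if the literal is true, and 0 otherwise.

A plan of player 2 is a truth assignment. If the formula is satisfiable, a satisfying assignment and a true literal in each clause form a pure Nash equilibrium of welfare 2. Otherwise every profile has welfare at most $2-2/m$.

For three players without chance, let player 3 pick the clause and receive $1-u_1$. Welfare is then $2-u_3$. A satisfiable formula again gives a pure Nash equilibrium of welfare 2. For an unsatisfiable one, player 3 secures at least $1/m$ by picking a clause uniformly, so every NFCCE has welfare at most $2-1/m$.

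By (a), deciding whether some equilibrium has welfare at least 2 is NP-hard in both settings, for all three concepts.
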